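\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Belt}{\mathrm{Belt}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title{Unique extremality of Teichm\"uller maps and recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the lift of a Teichm\"uller map to a regular cover of a finite type Riemann surface is uniquely extremal if and only if the deck group is virtually $\Z^d$ with $d\le 2$. For a generic Teichm\"uller map and an arbitrary cover, the criterion is recurrence. We also find the sharp growth condition on a quadratic differential which forces unique extremality on every hyperbolic surface. The proofs use a logarithmic Hardy inequality for vector fields and a Harnack inequality for almost positive holomorphic functions.
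\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a hyperbolic Riemann surface. A quasiconformal map $f$ on $S$ is extremal if it minimises the norm $\|\Belt(f)\|_\infty$ of the Beltrami dilatation in its homotopy class relative to the ideal boundary. It is uniquely extremal if there is no other minimiser. Let $\varphi\not\equiv0$ be a holomorphic quadratic differential on $S$, not necessarily integrable. We call $f$ a Teichm\"uller map for $\varphi$ if
\[
\Belt(f)=k\frac{|\varphi|}{\varphi},\qquad 0<k<1 .
\]
Neither kind of extremality depends on $k$ (see Theorem \ref{thm-known}), so we simply say that $\varphi$ is extremal, or uniquely extremal.

Integrable differentials are uniquely extremal, by the theorems of Teichm\"uller and Strebel. Strebel \cite{strebel} discovered that a differential of infinite norm can be extremal without being uniquely extremal. The following problem has been studied ever since (see \cite{sethares}, \cite{r-s-70}, \cite{reich}, \cite{h-r}).

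\begin{problem}\label{prob}
Decide which Teichm\"uller maps of infinite norm are uniquely extremal. In particular, decide when a Teichm\"uller map of a finite type surface lifts to a uniquely extremal map of an infinite cover.
\end{problem}

For extremality the question about covers is settled. Ohtake \cite{ohtake} showed that extremality survives in covers with finitely generated abelian deck group. In his proof of Kra's conjecture, McMullen \cite{mcmullen} showed that the lift from a finite type surface is extremal precisely when the cover is amenable.

Much less is known about uniqueness. Markovi\'c \cite{markovic} obtained it for one particular cover, namely $\C\setminus(\Z+i\Z)$ over the square punctured torus. This had been conjectured by Kra, Reich and Strebel. Luo and Markovi\'c \cite{l-m} extended the statement to affine maps on the complement of any well distributed set, that is, a discrete set meeting all discs of some fixed radius. Our first result covers all surfaces of finite type, all their Teichm\"uller maps, and all their regular covers.

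We write $QD^1(S)$ for the space of integrable holomorphic quadratic differentials on $S$. Covers are connected and unbranched, and a surface of finite type is a closed surface with finitely many points removed.

\begin{theorem}\label{thm-regular}
Let $X$ be a hyperbolic surface of finite type, let $0\ne\varphi\in QD^1(X)$, and let $\pi:Y\to X$ be a regular cover with deck group $G$. Then $\pi^*\varphi$ is uniquely extremal if and only if $G$ is finite, or contains $\Z$ or $\Z^2$ as a subgroup of finite index.
\end{theorem}

\begin{remark}
For every other amenable group, beginning with $\Z^3$, each lifted Teichm\"uller map is extremal but not uniquely extremal. When $G$ is amenable, the Teichm\"uller space of $X$ embeds isometrically in that of $Y$ \cite{mcmullen}. By \cite[Theorem 6]{e-k-k}, the groups in Theorem \ref{thm-regular} are exactly those for which the image of a geodesic segment remains the only geodesic between its endpoints.
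\end{remark}

\subsection{Recurrent covers}
Fix $x_0\in X$ and finitely many loops which generate $\pi_1(X,x_0)$. The graph $\G$ of a cover $\pi:Y\to X$ has vertex set $\pi^{-1}(x_0)$, and its edges are the lifts of these loops. Let $V(n)$ be the number of vertices within distance $n$ of a base vertex.

\begin{definition}
The cover is recurrent if the simple random walk on $\G$ is recurrent. This does not depend on the choices made.
\end{definition}

\begin{theorem}\label{thm-cover}
Let $X$ and $\varphi$ be as in Theorem \ref{thm-regular}, and let $\pi:Y\to X$ be any cover.
\begin{enumerate}
\item If $\pi^*\varphi$ is uniquely extremal, then the cover is recurrent.
\item If the cover is recurrent and $\varphi$ has a zero of odd order in $X$, then $\pi^*\varphi$ is uniquely extremal.
\item If $\sum_{n\ge2} n/(V(n)\log n)=\infty$, then $\pi^*\varphi$ is uniquely extremal, whatever the zeros of $\varphi$ are.
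\end{enumerate}
\end{theorem}

Theorem \ref{thm-regular} follows from (1) and (3). Indeed, for a regular cover $\G$ is a Cayley graph of $G$. By the theorem of Varopoulos \cite[Theorem 3.24]{woess}, the recurrent groups are exactly those listed in Theorem \ref{thm-regular}, and these satisfy $V(n)=O(n^2)$.

\begin{remark}
If $\dim QD^1(X)\ge 2$, the differentials with a simple zero in $X$ form a dense open set. To see the density, note that if $\varphi$ and $\varphi_1$ are independent, then $\varphi-t\varphi_1$ has a simple zero in $X$ for all but finitely many $t$. So for a generic Teichm\"uller map, unique extremality of the lift is equivalent to recurrence. Theorem \ref{thm-sharp} shows that the assumption on the zeros in (2) cannot be dropped.
\end{remark}

\subsection{Arbitrary surfaces}
We return to a general pair $(S,\varphi)$. Let $\rho|dz|$ be the hyperbolic metric of curvature $-1$, with area form $dV$ and gradient $\nabla$. Let $\lambda_0(S)$ be the bottom of the spectrum of its Laplacian, and recall that $\lambda_0(\D)=\frac14$. Put $dm=|\varphi||dz|^2$, and let $A(R)$ be the $m$-measure of the hyperbolic ball of radius $R$ about a fixed point of $S$.

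\begin{theorem}\label{thm-growth}
Let $S$ be any hyperbolic Riemann surface. If
\[
\int^\infty\frac{R\,dR}{A(R)\log R}=\infty ,
\]
and in particular if $A(R)=O(R^2)$, then $\varphi$ is uniquely extremal. When $\lambda_0(S)>0$, for instance when $S=\D$, it suffices that $\int^\infty R\,dR/A(R)=\infty$.
\end{theorem}

On the disc, Hayman and Reich \cite{h-r} proved unique extremality when the means of $|\varphi|$ over the circles $|z|=r$ are $O(1/(1-r))$. This condition implies $A(R)=O(R)$. Later work on growth conditions for extremality can be found in \cite{huang}, \cite{yao}.

\begin{remark}
Theorem \ref{thm-growth} contains the theorems of \cite{markovic} and \cite{l-m} quoted above. If $E$ is well distributed, then comparison with twice punctured planes shows that $\rho$ is bounded below on $\C\setminus E$. Hence $A(R)=O(R^2)$ for $\varphi=dz^2$.

Our proof is independent of those papers. We mention this because the bound $C\epsilon^2$ for $\int(|f|-\re f)$ in \cite[Lemma 6]{l-m} needs an extra factor. For $f=1+\epsilon/(2z)$, the integral over $|z|<\frac12$ is asymptotic to $\frac\pi8\epsilon^2\log\frac1\epsilon$. This logarithm is the reason for the one in Theorem \ref{thm-growth}.
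\end{remark}

\begin{definition}
A test function is a locally Lipschitz function $\eta\ge0$ on $S$ with $\int(\eta^2+|\nabla\eta|^2)\,dm<\infty$. We set
\[
\E(\eta)=\int_S|\nabla\eta|^2dm,\qquad
\E_{\log}(\eta)=\int_S|\nabla\eta|^2\log\Big(e+\frac{\eta}{|\nabla\eta|}\Big)dm .
\]
We call $\varphi$ recurrent if there are test functions $\eta_n\to1$ pointwise with $\E(\eta_n)\to0$. We call $\varphi$ doubling if its lift to $\D$ satisfies $m(B(p,2))\le C\,m(B(p,1))$ for all $p\in\D$. Here $B(p,R)\subset\D$ is the hyperbolic disc of radius $R$ about $p$.
\end{definition}

On the disc, the doubling differentials include rational ones, lifts from closed surfaces, and $(f')^2dz^2$ for univalent $f$. For all doubling differentials on the disc, the next theorem answers Problem \ref{prob}: unique extremality is equivalent to recurrence.

\begin{theorem}\label{thm-disc}
Let $S$ be any hyperbolic Riemann surface.
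\begin{enumerate}
\item If $\lambda_0(S)>0$ and $\varphi$ is recurrent, then $\varphi$ is uniquely extremal.
\item If $\varphi$ is doubling and uniquely extremal, then $\varphi$ is recurrent.
\item A doubling $\varphi$ is extremal if and only if the infimum of $\E(\eta)/\int\eta^2dm$ over nonzero test functions is zero.
\end{enumerate}
\end{theorem}

Both integral tests in Theorem \ref{thm-growth} are sharp.

\begin{theorem}\label{thm-sharp}
Let $\ell:[1,\infty)\to[1,\infty)$ be nondecreasing, with $\ell(R)/R$ nonincreasing.
\begin{enumerate}
\item If $\int^\infty dR/(R\,\ell(R)\log R)<\infty$, there is a cover of the square punctured torus on which the lift of $dz^2$ satisfies $A(R)=O(R^2\ell(R))$ and is not uniquely extremal. For $\ell(R)=1+\log R$ this cover is recurrent.
\item If $\int^\infty dR/(R\,\ell(R))<\infty$, there is a differential on $\D$ which satisfies $A(R)=O(R^2\ell(R))$ and is not uniquely extremal.
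\end{enumerate}
\end{theorem}

We do not obtain an exact criterion for irregular covers when $\varphi$ has no odd zero, nor for differentials on $\D$ which are not doubling.

\subsection{Competitors and the main inequality}
From now on $\mu=|\varphi|/\varphi$. For $\psi\in QD^1(S)$ and $U\subset S$ we use Reich's functional \cite{reich}
\[
\delta(\psi;U)=\int_U\big(|\psi|-\re(\mu\psi)\big)|dz|^2,\qquad \delta(\psi)=\delta(\psi;S).
\]
A bounded Beltrami differential $\nu$ is (infinitesimally) trivial if $\int_S\nu\psi=0$ for every $\psi\in QD^1(S)$. A trivial $\nu$ with $\|\mu-\nu\|_\infty\le1$ will be called a competitor.

We rely on two known criteria. The first is due to Hamilton, Krushkal, Reich and Strebel. The second is due to Bo\v zin, Lakic, Markovi\'c and Mateljevi\'c \cite{b-l-m-m}. See \cite{g-l} for both.

\begin{theorem}\label{thm-known}
A Teichm\"uller map for $\varphi$ is extremal if and only if $\inf\{\delta(\psi):\psi\in QD^1(S),\ \|\psi\|_1=1\}=0$. It is uniquely extremal if and only if the only competitor is $\nu=0$.
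\end{theorem}

In \cite{markovic} and \cite{l-m} one constructs differentials $\psi_n\to\varphi$ and estimates $\delta(\psi_n)$. We estimate the competitor directly instead.

\begin{theorem}\label{thm-main}
For every pair $(S,\varphi)$, every competitor $\nu$, and every test function $\eta$, we have
\[
\int_S\eta^2|\nu|^2\,dm\le400\,\E_{\log}(\eta).
\]
\end{theorem}

\subsection{Organization}
Section \ref{sec-field} contains the proof of Theorem \ref{thm-main} and the sufficient conditions which follow from it. In Section \ref{sec-harnack} we go in the opposite direction, turning a differential $\psi$ with small $\delta(\psi)$ into a function of small energy. The two directions are applied to covers in Section \ref{sec-cover}. The examples are constructed in Section \ref{sec-sharp}. The letter $C$ denotes constants which may change from line to line.

\section{The vector field of a competitor}\label{sec-field}

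All vector fields $w=w(z)\,\partial/\partial z$ below are continuous and locally of class $W^{1,2}$. We begin with a classical fact.

\begin{lemma}\label{lem-field}
If $\nu$ is trivial, there is a vector field $v$ on $S$ with $v_{\bar z}=\nu$ and $\rho|v|\le4\|\nu\|_\infty$.
\end{lemma}

\begin{proof}
Lift $\nu$ to $\D$. Summing Poincar\'e series shows that the lift annihilates every integrable holomorphic function on $\D$. Therefore the Cauchy transform
\[
v(z)=\frac1\pi\int_\D\frac{\nu(\zeta)}{z-\zeta}\,|d\zeta|^2
\]
vanishes for $|z|\ge1$. It is continuous on $\C$, locally of class $W^{1,2}$, and solves $v_{\bar z}=\nu$ in $\D$. A continuous solution with zero boundary values is unique, so the construction commutes with automorphisms of $\D$. Thus $v$ descends to $S$, and it suffices to check the bound at the origin. There $\rho(0)=2$ and $|v(0)|\le2\|\nu\|_\infty$.
\end{proof}

Let $\nu$ be a competitor, let $v$ be its vector field, and set
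\[
s=\rho|v|\le8,\qquad t=\log\frac{8e}{s}\in[1,\infty].
\]
Let $\eta\ge0$ be Lipschitz with compact support. Since $\varphi$ is holomorphic and $|\eta_{\bar z}|=\frac12\rho|\nabla\eta|$, integration by parts gives
\begin{equation}\label{eq-flux}
\int\eta^2\re(\bar\mu\nu)\,dm=-2\re\int\eta\,\eta_{\bar z}\,v\varphi\,|dz|^2\le\int\eta|\nabla\eta|\,s\,dm .
\end{equation}
The inequality $|\mu-\nu|\le1$ is the same as $|\nu|^2\le2\re(\bar\mu\nu)$. Hence
\begin{equation}\label{eq-I}
I:=\int\eta^2|\nu|^2dm\le2\int\eta|\nabla\eta|\,s\,dm .
\end{equation}
The task is now to bound $s$ in terms of $\nu$, with respect to the measure $m$ and with no assumption on $S$ or $\varphi$.

\subsection{A logarithmic Hardy inequality}
If $w$ is a vector field, then $u=w\sqrt\varphi$ is a complex function on $S$, defined up to sign. So $|u|$ and $|\nabla u|$ are well defined, and
\begin{equation}\label{eq-F}
|u|^2dV=\rho^2|w|^2dm .
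\end{equation}

\begin{lemma}\label{lem-dirichlet}
If $w$ has compact support, then $|u|\in W^{1,2}(S)$ and
\[
\int\big|\nabla|u|\big|^2dV\le\int|\nabla u|^2dV=4\int|w_{\bar z}|^2dm .
\]
\end{lemma}

\begin{proof}
Suppose first that $w$ is smooth and vanishes near the zeros of $\varphi$. The form $\bar u\,du$ is single valued, so Stokes' theorem gives $\int(|u_z|^2-|u_{\bar z}|^2)|dz|^2=0$. The identity follows, because
\[
|\nabla u|^2dV=2(|u_z|^2+|u_{\bar z}|^2)|dz|^2,\qquad u_{\bar z}=w_{\bar z}\sqrt\varphi .
\]
The assumption of smoothness is removed by approximation in $W^{1,2}$.

Near a zero $z=0$ of $\varphi$ we have $u=O(|z|^{1/2})$ and $(\sqrt\varphi)'=O(|z|^{-1/2})$, so $\nabla u\in L^2$. Multiply $w$ by a function which vanishes for $|z|<\epsilon$, equals $1$ for $|z|>2\epsilon$, and has gradient $O(1/\epsilon)$. This changes $u$ and $\nabla u$ by $o(1)$ in $L^2$, which gives the general case. Finally, $|\nabla|u||\le|\nabla u|$ almost everywhere.
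\end{proof}

We apply the lemma to $w=\eta v$, and write $F=|u|=\eta|v||\varphi|^{1/2}$. As $|w_{\bar z}|\le\eta|\nu|+4|\nabla\eta|$, we obtain
\begin{equation}\label{eq-cacc}
\int|\nabla F|^2dV\le4\int|w_{\bar z}|^2dm\le8I+128\,\E(\eta).
\end{equation}

If $v$ were holomorphic, then $t$ would satisfy $-\Delta t=1$ off the zeros of $v$. It is well known that a positive superharmonic function yields a Hardy inequality. The next lemma shows that the error caused by $\nu$ in this argument is bounded by a multiple of $I$.

\begin{lemma}\label{lem-hardy}
We have
\[
\int\frac{\eta^2s^2}{t}\,dm\le18I+256\,\E(\eta).
\]
\end{lemma}

\begin{proof}
We work on the open set $\Omega=\{v\ne0\}$, where $t$ is continuous and locally of class $W^{1,2}$. In a local coordinate we have, as distributions,
\[
4\partial_z\partial_{\bar z}\log\rho=\rho^2,\qquad 4\partial_z\partial_{\bar z}\log|v|=4\re\,\partial_z(\nu/v).
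\]
The real one form $2\re\big((\nu/v)\,d\bar z\big)$ is globally defined on $\Omega$. Let $\beta$ be the real vector field dual to it in the hyperbolic metric. Then $|\beta|=2|\nu|/s$, and the two identities say that $Z=\nabla t+\beta$ has hyperbolic divergence $-1$.

For $\epsilon>0$, the function $f=\max(F-\epsilon,0)$ is bounded, of class $W^{1,2}$, and compactly supported in $\Omega$. So we may test the equation $\operatorname{div}Z=-1$ against $f^2/t$. Writing $P=fZ/t$ and $\nabla t=Z-\beta$, we get
\begin{align*}
\int\frac{f^2}{t}\,dV&=\int\Big\langle Z,\frac{2f\nabla f}{t}-\frac{f^2\nabla t}{t^2}\Big\rangle dV\\
&=\int\Big(2\Big\langle P,\nabla f+\frac{f\beta}{2t}\Big\rangle-|P|^2\Big)dV
\le\int\Big|\nabla f+\frac{f\beta}{2t}\Big|^2dV .
\end{align*}
Since $t\ge1$ and $F^2dV=\eta^2s^2dm$, the last integral is at most
\[
2\int|\nabla F|^2dV+\frac12\int_\Omega F^2|\beta|^2dV\le2\int|\nabla F|^2dV+2I .
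\]
Let $\epsilon\to0$ and use (\ref{eq-cacc}).
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
For all $a\ge0$ and $b>0$ we have
\begin{equation}\label{eq-young}
2abs\le\frac{a^2s^2}{36\,t}+180\,b^2\log\Big(e+\frac ab\Big).
\end{equation}
This is clear if $as\le b$. If $as>b$, then $t\le\log(8ea/b)\le5\log(e+a/b)$, and (\ref{eq-young}) follows from $2abs\le a^2s^2/(36t)+36tb^2$.

Suppose that $\eta$ has compact support, and take $a=\eta$, $b=|\nabla\eta|$. By (\ref{eq-I}), (\ref{eq-young}) and Lemma \ref{lem-hardy},
\[
I\le\tfrac12I+8\,\E(\eta)+180\,\E_{\log}(\eta).
\]
Since $I<\infty$ and $\E\le\E_{\log}$, we conclude that $I\le400\,\E_{\log}(\eta)$.

For a general test function, apply this to $\chi_n\eta$. Here $0\le\chi_n\le1$ is $1$-Lipschitz, has compact support, and equals $1$ on the ball of radius $n$ about a fixed point. We have $|\nabla(\chi_n\eta)|\le\eta+|\nabla\eta|$ and $b^2\log(e+a/b)\le b^2+ab$. So dominated convergence applies as $n\to\infty$. \qed

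\medskip

The logarithm can be removed under an additional hypothesis. Let us say that $\varphi$ has a gap if there is a constant $C_0$ such that
\begin{equation}\label{eq-gap}
\int\rho^2|w|^2dm\le C_0\int|w_{\bar z}|^2dm
\end{equation}
for all compactly supported vector fields $w$.

\begin{lemma}\label{lem-gap}
A recurrent differential with a gap is uniquely extremal. If $\lambda_0(S)>0$, then every differential on $S$ has a gap.
\end{lemma}

\begin{proof}
For compactly supported $\eta$, the inequalities (\ref{eq-I}), (\ref{eq-gap}) and (\ref{eq-cacc}) give
\[
I^2\le4C_0\big(2I+32\,\E(\eta)\big)\E(\eta).
\]
Thus $I\le C\E(\eta)$, and this extends to all test functions as above. If $\eta_n\to1$ and $\E(\eta_n)\to0$, then Fatou's lemma gives $\nu=0$, and Theorem \ref{thm-known} applies. The second statement follows from (\ref{eq-F}) and Lemma \ref{lem-dirichlet}, with $C_0=4/\lambda_0(S)$.
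\end{proof}

This proves part (1) of Theorem \ref{thm-disc}.

\subsection{Proof of Theorem \ref{thm-growth}}
We adapt the cutoff functions used in the volume tests for parabolicity of Riemannian manifolds (see \cite{grigoryan}). Theorem \ref{thm-growth} follows from Lemma \ref{lem-gap} and the next lemma, with $\tau$ the distance to a point.

\begin{lemma}\label{lem-cutoff}
Let $\tau:S\to[0,\infty)$ be locally Lipschitz, and suppose that
\[
A_\tau(R)=\int_{\{\tau<R\}}(1+|\nabla\tau|^2)\,dm
\]
is finite for all $R$. If $\int^\infty R\,dR/(A_\tau(R)\log R)=\infty$, then $\varphi$ is uniquely extremal. If $\int^\infty R\,dR/A_\tau(R)=\infty$, then $\varphi$ is recurrent.
\end{lemma}

\begin{proof}
In the first case put $r_j=4^j/(jA_\tau(2^{j+1}))$ for large $j$. As $A_\tau$ is nondecreasing, $\sum r_j=\infty$. The sum still diverges after we discard the indices with $r_j<2^{-j}$. Choose a finite set $J$ of the remaining indices, all larger than $n$, such that $\Sigma=\sum_{j\in J}r_j\ge n$.

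Let $\theta:[0,\infty)\to[0,1]$ be the piecewise linear function with $\theta(0)=1$ whose slope is $-c_j=-r_j/(2^j\Sigma)$ on $[2^j,2^{j+1}]$ for $j\in J$, and zero elsewhere. It vanishes for large arguments. So $\eta_n=\theta\circ\tau$ is a test function, and $\eta_n=1$ on $\{\tau\le2^n\}$.

Since $y^2\log(e+1/y)$ is increasing, for $c,x>0$ we have
\[
c^2x^2\log\Big(e+\frac1{cx}\Big)\le c^2(1+x^2)\log\Big(e+\frac1c\Big).
\]
Moreover $\log(e+1/c_j)\le\log(e+4^j\Sigma)\le3j\log(e+\Sigma)$. Hence
\[
\E_{\log}(\eta_n)\le3\log(e+\Sigma)\sum_{j\in J}j\,c_j^2A_\tau(2^{j+1})=\frac{3\log(e+\Sigma)}{\Sigma},
\]
which tends to zero. By Theorem \ref{thm-main} and Fatou's lemma, every competitor vanishes.

In the second case we use $r_j=4^j/A_\tau(2^{j+1})$. The same construction gives $\E(\eta_n)\le1/\Sigma$.
\end{proof}

\section{Almost positive holomorphic functions}\label{sec-harnack}

If $\psi=g\varphi$, then $\delta(\psi)=\int(|g|-\re g)\,dm$ measures how far $g$ is from being positive. A positive holomorphic function is constant. A qualitative form of this rigidity underlies McMullen's argument in \cite{mcmullen}. To detect recurrence we need a sharp quantitative form: the oscillation of $\sqrt{|g|}$ is of order at most $\sqrt\delta$.

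\subsection{A Harnack inequality}
Let $a,c,\sigma\ge0$ and $x=|\sqrt a-\sqrt c|$. Then $|a-c|$ is within a factor $2$ of $x(x+\sqrt c)$. Consequently, with constants depending only on each other,
\begin{equation}\label{eq-sqrt}
|a-c|\le C(\sigma+\sqrt{\sigma c})\quad\Longleftrightarrow\quad|\sqrt a-\sqrt c|\le C'\sqrt\sigma .
\end{equation}
We also use the pointwise inequality
\begin{equation}\label{eq-im}
(\im g)^2\le2|g|\,(|g|-\re g).
\end{equation}

\begin{lemma}\label{lem-chain}
Let $D_1,\dots,D_n$ be Euclidean discs of radius $r$ with connected union, in the plane or in a flat surface. Suppose that $g$ is holomorphic near the closures of the concentric Euclidean discs $2D_j$ of radius $2r$, and that $\int_{2D_j}(|g|-\re g)|dz|^2\le\sigma$ for each $j$. Then there is $c\ge0$ such that
\[
|g-c|\le C(\sigma+\sqrt{\sigma c})\qquad\text{on }D_1\cup\dots\cup D_n ,
\]
where $C$ depends only on $n$ and $r$.
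\end{lemma}

\begin{proof}
Let $z_j$ be the centre of $D_j$, and put $c_j=|g(z_j)|$. The mean value property gives
\[
0\le\int_{2D_j}|g|\,|dz|^2\le\sigma+4\pi r^2\re g(z_j).
\]
In particular $\re g(z_j)\ge-C\sigma$. By (\ref{eq-im}) and the Cauchy--Schwarz inequality,
\[
\int_{2D_j}|\im g|\,|dz|^2\le C(\sigma+\sqrt{\sigma c_j}).
\]
Interior estimates for the harmonic function $\im g$ give the same bound for $|\im g(z_j)|$, and for $|g'|$ on $D_j$. It follows that $|g-c_j|\le C(\sigma+\sqrt{\sigma c_j})$ on $D_j$.

By (\ref{eq-sqrt}) we have $|\sqrt{|g|}-\sqrt{c_j}|\le C\sqrt\sigma$ on $D_j$. Since the union of the discs is connected, $|\sqrt{c_j}-\sqrt{c_1}|\le C\sqrt\sigma$ for all $j$. A second use of (\ref{eq-sqrt}) shows that $c=c_1$ works.
\end{proof}

Write $B_R=B(0,R)$. For holomorphic quadratic differentials $\varphi\not\equiv0$ and $\psi$ on $\D$, define
\[
h_\psi(p)=\left(\int_{B(p,1)}|\psi|\Big/\int_{B(p,1)}|\varphi|\right)^{1/2}.
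\]
When $\varphi$ and $\psi$ are lifted from $S$, the function $h_\psi$ descends to $S$.

\begin{lemma}\label{lem-osc}
Let $\mathcal F$ be a family of holomorphic functions on $\D$ which is compact for locally uniform convergence and does not contain $0$. For each $R>0$ there is $C$ such that, for all $\varphi\in\mathcal F$ and all holomorphic $\psi$,
\[
|h_\psi(p)-h_\psi(q)|^2\le C\,\delta(\psi;B_{R+2}),\qquad p,q\in B_R .
\]
\end{lemma}

\begin{proof}
Each member of $\mathcal F$ is zero free on some closed round annulus about the origin contained in $B_{R+2}\setminus B_{R+1}$. Nearby members are uniformly bounded below on the same annulus. By compactness, finitely many annuli and one lower bound serve the whole family.

Put $\sigma=\delta(\psi;B_{R+2})$. Apply Lemma \ref{lem-chain} to $g=\psi/\varphi$, with discs covering the middle circle of the annulus belonging to $\varphi$. We get $c\ge0$ such that
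\[
|\psi-c\varphi|\le C(\sigma+\sqrt{\sigma c})
\]
on this circle. By the maximum principle, the same holds on $B_{R+1}$. The integrals $\int_{B(p,1)}|\varphi|$ are bounded below for $p\in B_R$ and $\varphi\in\mathcal F$. Therefore $|h_\psi^2-c|\le C(\sigma+\sqrt{\sigma c})$ on $B_R$, and (\ref{eq-sqrt}) finishes the proof.
\end{proof}

The next lemma is the Hahn--Banach argument from \cite{b-l-m-m}.

\begin{lemma}\label{lem-hb}
Suppose that $D\subset S$ has positive measure, and that $\int_D|\psi|\le C\delta(\psi)$ for all $\psi\in QD^1(S)$. Then $\varphi$ is not uniquely extremal. Consequently, if $\varphi$ is uniquely extremal and $o\in S$, there are $\psi_n\in QD^1(S)$ with $h_{\psi_n}(o)=1$ and $\delta(\psi_n)\to0$.
\end{lemma}

\begin{proof}
For some $0<\epsilon<1$ we have $\re\int\mu\psi\le\int(1-\epsilon\mathbf 1_D)|\psi|$. Multiplying $\psi$ by unimodular constants gives the same bound for $|\int\mu\psi|$. By the Hahn--Banach theorem, there is $\mu'$ with $|\mu'|\le1-\epsilon\mathbf 1_D$ which defines the same functional on $QD^1(S)$ as $\mu$. Then $\mu-\mu'$ is a nonzero competitor.

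For the last statement, let $D$ be the ball of radius $1$ about $o$, and note that $\int_D|\psi|\le Ch_\psi(o)^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-disc}}
It remains to prove (2) and (3). Assume that $\varphi$ is doubling, lift it to $\D$, and put $M(p)=m(B(p,1))$. If $d(p,q)\le1$, then $M(q)\le CM(p)$. It follows that $m(B(p,R))\le C_RM(p)$ for each $R$. So the differentials $T^*\varphi/M(T(0))$, where $T\in\mathrm{Aut}(\D)$, form a normal family. Every limit has mass $1$ on $B_1$. Lemma \ref{lem-osc} applies to the closure of this family, and gives
\begin{equation}\label{eq-osc}
M(p)\big(\osc_{B(p,R)}h_\psi\big)^2\le C_R\,\delta(\psi;B(p,R+2))
\end{equation}
for all $p\in\D$ and the lift of any $\psi\in QD^1(S)$.

Let $\eta_\psi$ be the hyperbolic convolution of $h_\psi$ with a fixed smooth radial probability density supported in $B_1$. It descends to $S$. On $B(p,1)$, both $|\nabla\eta_\psi|$ and $|\eta_\psi-h_\psi(p)|$ are at most $C\osc_{B(p,2)}h_\psi$. Hence
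\[
\int_{B(p,1)}\big(|\nabla\eta_\psi|^2+|\eta_\psi-h_\psi(p)|^2\big)dm\le C\,\delta(\psi;B(p,4)).
\]
Also $h_\psi(p)^2M(p)=\int_{B(p,1)}|\psi|$ by definition.

We integrate these relations over $p$ in a fundamental domain, with respect to $dV$. For a measure $\omega$ lifted from $S$, the integral of $\omega(B(p,R))$ equals $\omega(S)$ times the hyperbolic area of $B_R$. We obtain
\begin{equation}\label{eq-energy}
\begin{gathered}
\E(\eta_\psi)\le C\delta(\psi),\\
\tfrac12\|\psi\|_1-C\delta(\psi)\le\int_S\eta_\psi^2\,dm\le2\|\psi\|_1+C\delta(\psi).
\end{gathered}
\end{equation}
In particular $\eta_\psi$ is a test function.

If $\varphi$ is uniquely extremal, take $\psi_n$ from Lemma \ref{lem-hb}. By (\ref{eq-osc}) we have $h_{\psi_n}\to1$ locally uniformly, so $\eta_{\psi_n}\to1$. By (\ref{eq-energy}), $\E(\eta_{\psi_n})\to0$. This proves (2).

If $\varphi$ is extremal, then Theorem \ref{thm-known} and (\ref{eq-energy}) show that the infimum in (3) is zero. If $\varphi$ is not extremal, then $\mu$ has norm $1-\epsilon<1$ as a functional on $QD^1(S)$. By the Hahn--Banach theorem there is a competitor with $|\mu-\nu|\le1-\epsilon$, and so $\re(\bar\mu\nu)\ge\epsilon$. Now (\ref{eq-flux}) gives $\epsilon^2\int\eta^2dm\le64\,\E(\eta)$ for compactly supported $\eta$, and hence for all test functions. This proves (3). \qed

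\section{Covers of finite type surfaces}\label{sec-cover}

In this section we prove Theorem \ref{thm-cover}. The previous sections are applied to the pair $(Y,\pi^*\varphi)$.

For a function $h$ on the vertices of $\G$, let $\mathcal D(h)$ be the sum of $|h(a)-h(a')|^2$ over all edges $aa'$. Fix a vertex $o$. The graph is recurrent if and only if there are finitely supported $h_n\ge0$ with $h_n(o)=1$ and $\mathcal D(h_n)\to0$ (see \cite[Section 2]{woess}). Such a sequence tends to $1$ at every vertex.

Fix a universal covering $\Pi:\D\to X$ with $\Pi(0)=x_0$. For each vertex $a$, let $\Pi_a:\D\to Y$ be the lift of $\Pi$ with $\Pi_a(0)=a$. We use three properties of these maps.
\begin{enumerate}
\item[(i)] They all pull $\pi^*\varphi$ back to the same differential $\Pi^*\varphi$.
\item[(ii)] The sets $\Pi_a(B_R)$ cover $\pi^{-1}(\Pi(B_R))$.
\item[(iii)] For $q\in Y$, the number of pairs $(a,z)$ with $z\in B_R$ and $\Pi_a(z)=q$ is bounded independently of $q$.
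\end{enumerate}
The last two hold because each $z\in\Pi^{-1}(\pi(q))$ satisfies $\Pi_a(z)=q$ for exactly one $a$, and $\Pi$ has bounded multiplicity on $B_R$.

\subsection{Unique extremality implies recurrence}
Choose $R$ larger than the lengths of the generating loops, so that all neighbours of $a$ lie in $\Pi_a(B_R)$. Let $\psi\in QD^1(Y)$. Apply Lemma \ref{lem-osc} to each $\Pi_a^*\psi$, with $\mathcal F=\{\Pi^*\varphi\}$, and sum over $a$. By (iii), the restriction of $h_\psi$ to the vertices satisfies
\[
\mathcal D(h_\psi)\le C\delta(\psi),\qquad\sum_ah_\psi(a)^2\le C\|\psi\|_1 .
\]
If $\pi^*\varphi$ is uniquely extremal, Lemma \ref{lem-hb} thus provides $h_n\in\ell^2(\G)$ with $h_n(o)=1$ and $\mathcal D(h_n)\to0$. As $\G$ has bounded degree, $\mathcal D$ is continuous on $\ell^2(\G)$. So we may truncate each $h_n$ to have finite support. This proves part (1).

\subsection{Extending functions from the graph}
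Choose disjoint cusp neighbourhoods $\{x+iy:y>y_0\}/\Z$ of the punctures of $X$, not containing $x_0$. Let $X_0$ be their compact complement, and put $Y_0=\pi^{-1}(X_0)$. Let $\Lambda=1$ on $X_0$ and $\Lambda=y/y_0$ in the cusps. Since $\varphi$ has at most simple poles, $|\varphi|=O(e^{-2\pi y})$ in the cusp coordinates. Thus
\begin{equation}\label{eq-Lambda}
\int_X\Lambda^2\,dm<\infty .
\end{equation}
The vertical deformation retraction of $X$ onto $X_0$ lifts to a retraction $r:Y\to Y_0$. It maps fibres of $\pi$ bijectively to fibres, and its derivative has hyperbolic norm at most $\Lambda$ (we write $\Lambda$ for $\Lambda\circ\pi$ too).

Take a smooth function $\theta\ge0$, compactly supported in some $B_R$, which is positive on a compact set projecting onto $X_0$. The functions
\[
\theta_a(q)=\sum_{\Pi_a(z)=q}\theta(z)\Big/\sum_{\Pi(z)=\pi(q)}\theta(z)
\]
form a partition of unity on $Y_0$ with uniformly bounded gradients. For a function $h$ on the vertices, put
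\[
\hat h=\sum_ah(a)\,\theta_a\circ r .
\]

The sets $U_a=r^{-1}(\Pi_a(B_R)\cap Y_0)$ cover $Y$. The multiplicity of $\pi$ on $U_a$ is bounded independently of $a$, so $\int_{U_a}\Lambda^2dm\le C$ by (\ref{eq-Lambda}). If $U_a$ meets $U_{a'}$, then $a$ and $a'$ are joined by the lift of a loop of length at most $2R$. There are finitely many homotopy classes of such loops, so $d_\G(a,a')\le L$ for a fixed $L$. Therefore on $U_a$ we have
\begin{equation}\label{eq-ext}
|\hat h-h(a)|\le\omega_a,\qquad|\nabla\hat h|\le C\Lambda\,\omega_a,
\end{equation}
where $\omega_a=\max\{|h(a')-h(a)|:d_\G(a,a')\le L\}$.

Take $h=d_\G(o,\cdot)$ and $\tau=\hat h$. Then (\ref{eq-ext}) gives $A_\tau(n)\le CV(n+L)$, and Lemma \ref{lem-cutoff} proves part (3).

Next let $h\ge0$ be finitely supported. Then $\hat h$ is a test function, and
\[
\E(\hat h)\le C\sum_a\omega_a^2\le C\mathcal D(h).
\]
So if the cover is recurrent, then $\pi^*\varphi$ is recurrent. By Lemma \ref{lem-gap}, part (2) reduces to the lemma in the next subsection.

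\subsection{Zeros of odd order}

\begin{lemma}
If $\varphi$ has a zero of odd order in $X$, then $\pi^*\varphi$ has a gap for every cover $\pi:Y\to X$.
\end{lemma}

\begin{proof}
Take this zero as the base point $x_0$. Let $w$ be a compactly supported vector field on $Y$, and put $u=w\sqrt{\pi^*\varphi}$ and $F=|u|$. By (\ref{eq-F}) and Lemma \ref{lem-dirichlet}, we have to show that
\begin{equation}\label{eq-goal}
\int_YF^2dV\le C\int_Y|\nabla u|^2dV .
\end{equation}

Pull $u$ back by $\Pi_a$. Fix a disc $|z|\le\epsilon$ in which the origin is the only zero of $\Pi^*\varphi$. Then $u$ changes sign when continued around any circle about the origin in this disc. Its Fourier series on such a circle has only half integer frequencies, so
\[
\int_0^{2\pi}|u|^2d\vartheta\le4\int_0^{2\pi}|\partial_\vartheta u|^2d\vartheta
\]
on almost every circle. Thus the integral of $F^2$ over the small disc is bounded by a multiple of the Dirichlet integral of $u$ there. Together with the Poincar\'e inequality for $F$, this gives, for each large $R$,
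\[
\int_{B_R}F^2dV\le C_R\int_{B_R}|\nabla u|^2dV .
\]
Choose $R$ so that $\Pi(B_R)\supset\{\Lambda\le2\}$, and sum over $a$. By (ii) and (iii),
\begin{equation}\label{eq-thick}
\int_{\{\Lambda\le2\}}F^2dV\le C\int_Y|\nabla u|^2dV .
\end{equation}

Each component of $Y\setminus Y_0$ is the half plane $y>y_0$, or its quotient by a horizontal translation. Put $\chi=\min(1,\Lambda-1)$. The classical Hardy inequality $\int f^2y^{-2}dy\le4\int f_y^2\,dy$, applied to $f=\chi F$ on vertical lines, gives
\[
\int(\chi F)^2dV\le4\int|\nabla(\chi F)|^2dV\le8\int|\nabla F|^2dV+C\int_{\{\Lambda\le2\}}F^2dV .
\]
This and (\ref{eq-thick}) prove (\ref{eq-goal}).
\end{proof}

The proofs of Theorems \ref{thm-cover} and \ref{thm-regular} are complete.

\section{Sharpness of the growth conditions}\label{sec-sharp}

\subsection{The cost of a simple pole}
The logarithm in Theorem \ref{thm-sharp} comes from the following estimate.

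\begin{lemma}\label{lem-res}
Let $g=c_{-1}/z+c_0+c_1z+\cdots$ be holomorphic in $0<|z|<\frac12$. Suppose that the integrals of $|g|$ and of $|g|-\re g$ over this disc are at most $M$ and $\sigma$, respectively. Then for every $n\ge2$,
\[
|c_{-1}|\le C\left(n\sigma+\sqrt{\frac{M\sigma}{\log n}}\right),
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $\sigma(r)=\int_0^{2\pi}(|g|-\re g)(re^{i\vartheta})\,d\vartheta$, so that $\int_0^{1/2}\sigma(r)\,r\,dr\le\sigma$. On the circle of radius $r$ we have
\[
\int|g|\,d\vartheta=\sigma(r)+2\pi\re c_0\le\sigma(r)+8M .
\]
We compute the first Fourier coefficient of $\im g$ and use (\ref{eq-im}):
\[
\Big|\frac{c_{-1}}r-\bar c_1r\Big|\le\frac1\pi\int|\im g|\,d\vartheta\le C\big(\sigma(r)+\sqrt{M\sigma(r)}\big).
\]
Integrating in $r$ and using the Cauchy--Schwarz inequality, we find
\[
\int_{1/(2n)}^{1/2}\Big|\frac{c_{-1}}r-\bar c_1r\Big|\,dr\le C\big(n\sigma+\sqrt{M\sigma\log n}\big).
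\]
The functions $1/r$ and $r$ are linearly independent, so the case $n=2$ gives $|c_1|\le C(\sigma+\sqrt{M\sigma})$. For general $n$ the left side is at least $|c_{-1}|\log n-|c_1|$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm-sharp}, part (1)}
For $k\ge1$, let $n_k$ be the least positive integer with $n_k\ell(n_k)\ge2^k\cdot3\ell(3)$. For $n\ge3$ we have $(n+1)\ell(n+1)<2n\ell(n)$, so $3<n_1<n_2<\cdots$. Let $H$ be the direct sum of countably many copies of $\Z/2\Z$, with basis $e_1,e_2,\dots$. Let $H_n$ be the subgroup spanned by the $e_k$ with $n_k<n$. Its order $N(n)$ is comparable to $n\ell(n)$.

Consider the punctured cylinder $\mathcal C=(\C\setminus(\Z+i\Z))/i\Z$, with coordinate $z=x+iy$. Take copies $\mathcal C_\alpha$ indexed by $\alpha\in H$, and slit each of them along the real segments $(n_k,n_k+1)$. Glue the $k$th slit of $\mathcal C_\alpha$ crosswise to the $k$th slit of $\mathcal C_{\alpha+e_k}$. The resulting surface $Y$ covers $\mathcal C$, and hence it covers the square punctured torus.

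Let $Y_n$ be the component of $\{|x|<n\}$ which meets $\mathcal C_0$. It consists of parts of the $N(n)$ sheets indexed by $H_n$, and has Euclidean area $2nN(n)$. Since $\rho$ is bounded below in the coordinate $z$, we get $A(R)=O(R^2\ell(R))$.

Use the centres of the unit squares as the vertices of $\G$, with horizontal and vertical edges. Exactly $2N(n)$ edges leave $Y_n$, and these sets of edges are disjoint for different $n$. By the Nash-Williams criterion (see \cite[Section 2]{woess}), the cover is recurrent if $\sum1/N(n)=\infty$. This is the case for $\ell(R)=1+\log R$.

We now verify the hypothesis of Lemma \ref{lem-hb} with $D=Y_1$. Let $\psi=g\,dz^2\in QD^1(Y)$. Write $\delta=\delta(\psi)$ and $\delta_n=\delta(\psi;\{|x-n|<\frac12\})$, so that $\sum\delta_n\le\delta$. For $n\ge1$, let $g_n$ be the average of $g$ over the sheets indexed by $H_n$. This is a single valued holomorphic function on $\mathcal C\cap\{x<n\}$, with at most simple poles at the punctures. Put
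\[
b_n=\re\int_0^1g_n(x+iy)\,dy,\qquad n-1<x<n .
\]
This number does not depend on $x$. Since $g$ is integrable, $b_n\to0$. Let $b=\sup_n|b_n|$. We estimate $b_{n+1}-b_n$ in two cases.

Suppose that $n$ is not one of the $n_k$. Then $g_{n+1}$ extends $g_n$, and $b_{n+1}-b_n$ is $2\pi$ times the real part of its residue at $n$. By convexity, the integral of $|g_{n+1}|-\re g_{n+1}$ over $|x-n|<\frac12$ is at most $\delta_n/N(n)$. So the integral of $|g_{n+1}|$ over this set is at most $b+\delta$. We apply Lemma \ref{lem-res} with $n+1$ in place of $n$. As $n\le CN(n)$, it yields
\begin{equation}\label{eq-step1}
|b_{n+1}-b_n|\le C\delta_n+C\sqrt{\frac{(b+\delta)\,\delta_n}{N(n)\log(n+1)}} .
\end{equation}

Suppose next that $n=n_k$. Then $g_n$ continues holomorphically to the two sheeted surface over $|x-n|<1$ obtained by gluing along $(n,n+1)$, and $g_{n+1}$ is the mean of its two branches. The integral of $|g_n|-\re g_n$ over this surface is at most $\sigma=2^{1-k}\delta$.

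Consider the circles $x=n\pm\frac12$ together with the segment at height $\frac12$ which joins them. The preimage of this set is connected, because the right circle crosses the slit once. It stays at distance $\frac12$ from the punctures, and its shape does not depend on $k$. Lemma \ref{lem-chain} gives $c\ge0$ such that both $b_n$ and $b_{n+1}$ lie within $C(\sigma+\sqrt{\sigma c})$ of $c$. This forces $c\le C(b+\sigma)$, and therefore
\begin{equation}\label{eq-step2}
|b_{n+1}-b_n|\le C\,2^{-k/2}\sqrt{\delta(b+\delta)} .
\end{equation}

The hypothesis on $\ell$ says that $\sum1/(N(n)\log(n+1))<\infty$. We sum (\ref{eq-step1}) and (\ref{eq-step2}), using the Cauchy--Schwarz inequality and $b_n\to0$. The result is $b\le C\sqrt{\delta(b+\delta)}$, and so $b\le C\delta$. Finally,
\[
\int_{Y_1}|\psi|\le\delta+b_1+b_0,\qquad\text{where } b_0=\re\int_0^1g_1(-\tfrac12+iy)\,dy .
\]
Lemma \ref{lem-chain}, applied to $g_1$ along the circles $x=\pm\frac12$ and the segment joining them, gives $|b_0|\le C(|b_1|+\delta)$. Hence $\int_{Y_1}|\psi|\le C\delta(\psi)$, with $C$ independent of $\psi$. By Lemma \ref{lem-hb}, $dz^2$ is not uniquely extremal on $Y$. \qed

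\subsection{Proof of Theorem \ref{thm-sharp}, part (2)}
We identify $\D$ with the strip $|y|<\frac\pi2$, where $\rho=1/\cos y\ge1$. Put $q(x)=(1+|x|)\,\ell(1+|x|)$. The function $\log q$ is Lipschitz. So the entire function
\[
\Phi(z)=\frac1{\sqrt\pi}\int_{-\infty}^\infty e^{-(z-\xi)^2}\log q(\xi)\,d\xi
\]
differs from $\log q(x)$ by a bounded amount on the strip. Let $\varphi=e^{\Phi}dz^2$. Then $|\varphi|$ is comparable to $q(x)$. It follows that $A(R)=O(R^2\ell(R))$ and, by the Koebe distortion theorem, that $\varphi$ is doubling.

A test function $\eta$ is square integrable on almost every horizontal line. On such a line
\[
\eta(iy)^2\le\int_0^\infty\frac{dx}{q(x)}\cdot\int_0^\infty\eta_x^2\,q(x)\,dx ,
\]
and the first factor is finite by hypothesis. Therefore $\int_{-1}^1\eta(iy)^2dy\le C\E(\eta)$. By Fatou's lemma $\varphi$ is not recurrent, and by part (2) of Theorem \ref{thm-disc} it is not uniquely extremal. \qed

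\begin{thebibliography}{99}

\bibitem{b-l-m-m} V. Bo\v zin, N. Lakic, V. Markovi\'c, M. Mateljevi\'c, \emph{Unique extremality}, J. Anal. Math. 75 (1998), 299--338.

\bibitem{e-k-k} C. Earle, I. Kra, S. Krushkal, \emph{Holomorphic motions and Teichm\"uller spaces}, Trans. Amer. Math. Soc. 343 (1994), 927--948.

\bibitem{g-l} F. Gardiner, N. Lakic, \emph{Quasiconformal Teichm\"uller Theory}, Math. Surveys Monogr. 76, Amer. Math. Soc., 2000.

\bibitem{grigoryan} A. Grigor'yan, \emph{Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds}, Bull. Amer. Math. Soc. 36 (1999), 135--249.

\bibitem{h-r} W. Hayman, E. Reich, \emph{On Teichm\"uller mappings of the disk}, Complex Variables Theory Appl. 1 (1982), 1--12.

\bibitem{huang} X. Huang, \emph{On the extremality for Teichm\"uller mappings}, J. Math. Kyoto Univ. 35 (1995), 115--132.

\bibitem{l-m} Q. Luo, V. Markovi\'c, \emph{Unique extremality of affine maps on plane domains}, arXiv:2503.14921.

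\bibitem{markovic} V. Markovi\'c, \emph{Extremal problems for quasiconformal maps of punctured plane domains}, Trans. Amer. Math. Soc. 354 (2002), 1631--1650.

\bibitem{mcmullen} C. McMullen, \emph{Amenability, Poincar\'e series and quasiconformal maps}, Invent. Math. 97 (1989), 95--127.

\bibitem{ohtake} H. Ohtake, \emph{Lifts of extremal quasiconformal mappings of arbitrary Riemann surfaces}, J. Math. Kyoto Univ. 22 (1982), 191--200.

\bibitem{reich} E. Reich, \emph{On criteria for unique extremality of Teichm\"uller mappings}, Ann. Acad. Sci. Fenn. Ser. A I Math. 6 (1981), 289--301.

\bibitem{r-s-70} E. Reich, K. Strebel, \emph{On the extremality of certain Teichm\"uller mappings}, Comment. Math. Helv. 45 (1970), 353--362.

\bibitem{sethares} G. Sethares, \emph{The extremal property of certain Teichm\"uller mappings}, Comment. Math. Helv. 43 (1968), 98--119.

\bibitem{strebel} K. Strebel, \emph{Zur Frage der Eindeutigkeit extremaler quasikonformer Abbildungen des Einheitskreises}, Comment. Math. Helv. 36 (1962), 306--323.

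\bibitem{woess} W. Woess, \emph{Random Walks on Infinite Graphs and Groups}, Cambridge Tracts in Math. 138, Cambridge Univ. Press, 2000.

\bibitem{yao} G. Yao, \emph{On criteria for extremality of Teichm\"uller mappings}, Proc. Amer. Math. Soc. 132 (2004), 2647--2654.

\end{thebibliography}

\end{document}
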